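# The abelian groups whose normal Cayley digraphs or graphs are CI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every normal Cayley digraph over an abelian group of odd order is a CI-digraph. In fact, its automorphism group has only one abelian regular subgroup. Ryabov had obtained the CI-property when each Sylow $p$-subgroup has order at most $p^5$ or is isomorphic to $C_{p^k}$ or $C_{p^k}\times C_p$. We then determine all finite abelian $\mathrm{NCI}^{(2)}$-groups, NDCI-groups and NCI-groups. This solves the classification problem of Xie, Feng, Ryabov and Liu for abelian groups. No computer calculation is used.

## 1. Introduction

All groups are finite. Let $G$ be an abelian group, written additively, and let $G_2$ be its Sylow $2$-subgroup. For $S\subseteq G\setminus\{0\}$, the Cayley digraph $\operatorname{Cay}(G,S)$ has vertex set $G$ and arcs $x\to x+s$ with $s\in S$. It is a *graph* if $S=-S$. It is *CI* if $\operatorname{Cay}(G,S)\cong\operatorname{Cay}(G,T)$ implies $T=\alpha(S)$ for some $\alpha\in\operatorname{Aut}(G)$.

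Let $G_r$ be the group of translations $t_a\colon x\mapsto x+a$, and let $\operatorname{Hol}(G)=G_r\rtimes\operatorname{Aut}(G)$ be the group of affine permutations of $G$. A Cayley digraph $\Gamma$ over $G$ is *normal* if $G_r\trianglelefteq\operatorname{Aut}(\Gamma)$. Equivalently, every automorphism of $\Gamma$ fixing $0$ is additive.

A group $K\le\operatorname{Sym}(G)$ is *$2$-closed* if it contains every permutation that preserves each $K$-orbit on $G\times G$. We call $K$ *admissible* if it is $2$-closed and $G_r\le K\le\operatorname{Hol}(G)$. The automorphism group of a normal Cayley digraph is admissible. The group $G$ is called

- an *NCI-group* if every normal Cayley graph over $G$ is CI;
- an *NDCI-group* if every normal Cayley digraph over $G$ is CI;
- an *$\mathrm{NCI}^{(2)}$-group* if, in every admissible group, $G_r$ is the only regular subgroup isomorphic to $G$.

Babai [1] proved that $\Gamma$ is CI if and only if all regular subgroups of $\operatorname{Aut}(\Gamma)$ isomorphic to $G$ are conjugate in $\operatorname{Aut}(\Gamma)$. We use the following special case throughout.

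> A normal Cayley digraph $\Gamma$ over $G$ is CI if and only if $G_r$ is the only regular subgroup of $\operatorname{Aut}(\Gamma)$ isomorphic to $G$.

In particular, $\mathrm{NCI}^{(2)}\Rightarrow\mathrm{NDCI}\Rightarrow\mathrm{NCI}$.

### Previous results

Li [5] constructed normal non-CI digraphs over cyclic $2$-groups. Xie, Feng, Ryabov and Liu [10] posed the problem of classifying NDCI- and NCI-groups, and solved it for cyclic groups: $C_n$ is NDCI if and only if $8\nmid n$, and is NCI if and only if $n=8$ or $8\nmid n$. The dihedral and generalized quaternion cases are also settled; see [12] and the references there. Royle [7] gave a normal non-CI graph over $C_2^6$, and Y. Xu extended this to $C_2^k$ for $k\ge6$ (see [4]).

For general abelian groups, the strongest results we know of are those of Ryabov [8]:

1. An abelian group is $\mathrm{NCI}^{(2)}$ if and only if all its Sylow subgroups are.
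2. The abelian $\mathrm{NCI}^{(2)}$ $2$-groups are $C_4$ and $C_2^k$ with $k\le5$.
3. For odd $p$, the groups $C_{p^k}$ and $C_{p^k}\times C_p$, and all abelian $p$-groups of order at most $p^5$, are $\mathrm{NCI}^{(2)}$.

These results leave open all other abelian $p$-groups of odd order. They also do not decide whether a group that is not $\mathrm{NCI}^{(2)}$ can be NDCI or NCI, because a $2$-closed group need not be the automorphism group of a single digraph.

### New results

**Theorem A.** *Let $G$ be any abelian group and let $K$ be admissible. Then every abelian regular subgroup of $K$ contains $t_{2a}$ for all $a\in G$.*

*In particular, if $|G|$ is odd, then $G_r$ is the only abelian regular subgroup of $K$. In this case, if $\operatorname{Cay}(G,S)$ is normal and $H$ is any abelian group, then every isomorphism $\operatorname{Cay}(G,S)\to\operatorname{Cay}(H,T)$ taking $0$ to $0$ is a group isomorphism.*

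**Theorem B.** *For an abelian group $G$, the following are equivalent.*

1. *$G$ is an $\mathrm{NCI}^{(2)}$-group.*
2. *$G$ is an NDCI-group.*
3. *$G_2\cong C_4$, or $G_2\cong C_2^k$ with $0\le k\le5$.*

**Theorem C.** *An abelian group is an NCI-group if and only if it satisfies the conditions of Theorem B or is isomorphic to $C_8$, $C_4\times C_2$ or $C_4\times C_4$.*

Thus no restriction on the odd part of $G$ is needed. By contrast, elementary abelian $p$-groups of large rank do have non-CI Cayley digraphs [6].

We use the known correspondence between abelian regular subgroups of $\operatorname{Hol}(G)$ and commutative radical rings [2, 3]. The main new observation is that the map $x\mapsto x+x^2$ of such a ring lies in every admissible group containing the corresponding subgroup. Apart from Babai's criterion, the only result we take from the literature is that $C_n$ is not NCI when $8\mid n$ and $n\ge16$ [10, Theorem 1.1].

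## 2. Rings and the proof of Theorem A

Rings are associative and need not have an identity. In a ring we write
$$x\circ y=x+y+x\cdot y .$$
The first lemma is the correspondence of [2, 3]. We include its short proof.

**Lemma 1.** *Let $R$ be an abelian regular subgroup of $\operatorname{Hol}(G)$, and let $\rho_a$ be the element of $R$ with $\rho_a(0)=a$. The equation*
$$\rho_a(x)=x+a+x\cdot a$$
*defines a commutative nilpotent ring with additive group $G$, and $R\cong(G,\circ)$. Conversely, every such ring defines an abelian regular subgroup of $\operatorname{Hol}(G)$ by this equation. The multiplication is zero if and only if $R=G_r$.*

*Proof.* As $\rho_a$ is affine, $x\cdot a$ is additive in $x$. We have $\rho_a(x)=\rho_a\rho_x(0)=\rho_x(a)$, so the product is commutative and hence biadditive. Expanding $\rho_a\rho_b(x)=\rho_b\rho_a(x)$ gives $(x\cdot b)\cdot a=(x\cdot a)\cdot b$. Together with commutativity, this gives associativity. Also $\rho_a\rho_b=\rho_{a\circ b}$.

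If $e^2=e$, then $\rho_{-e}(e)=-e=\rho_{-e}(0)$, so $e=0$. In a finite ring every element has an idempotent power. Hence every element is nilpotent, and the ring, being finite and commutative, is nilpotent.

Conversely, in a commutative nilpotent ring $\circ$ is an abelian group operation, the inverse of $a$ being $-a+a^2-a^3+\cdots$. The affine maps $\rho_a$ form its regular representation. The last assertion is clear. ∎

We call this the *ring of $R$*. The linear part of $\rho_a$ is denoted by $\lambda_a$, so $\lambda_a(x)=x+x\cdot a$. If $K$ is admissible and $R\le K$, then $\lambda_a=t_{-a}\rho_a$ lies in the stabilizer $K_0\le\operatorname{Aut}(G)$.

**Lemma 2.** *Let $K$ be admissible. Let $f\colon G\to G$ be a map such that $f(0)=0$ and, for all $x,y$, the element $f(x)-f(y)$ lies in the $K_0$-orbit of $x-y$. Then $f$ is additive.*

*Proof.* If $x\ne y$, then $0$ is not in the orbit of $x-y$. So $f$ is injective, and hence a permutation. Two pairs lie in the same $K$-orbit exactly when their differences lie in the same $K_0$-orbit. Thus $f$ preserves every $K$-orbit on $G\times G$, and $f\in K_0\le\operatorname{Aut}(G)$. ∎

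For a commutative ring $A$, call a map $g\colon A\to A$ *compatible* if
$$g(0)=0\quad\text{and}\quad g(x)-g(y)\in(x-y)\cdot A\quad\text{for all }x,y\in A .$$

**Lemma 3.** *Let $R$ be an abelian regular subgroup of an admissible group $K$. Then every compatible map of the ring of $R$ is additive. In particular,*
$$2(x\cdot y)=0\qquad\text{for all }x,y\in G. \tag{1}$$

*Proof.* Let $g$ be compatible and put $f(x)=x+g(x)$. Given $x,y$, choose $a$ with $g(x)-g(y)=(x-y)\cdot a$. Then $f(x)-f(y)=\lambda_a(x-y)$ with $\lambda_a\in K_0$. By Lemma 2, $f$ is additive, and so is $g$.

The map $g(x)=x^2$ is compatible, since $x^2-y^2=(x-y)\cdot(x+y)$. Its additivity is exactly (1). ∎

**Proof of Theorem A.** Let $R\le K$ be abelian and regular. By (1), $x\cdot(2a)=0$ for all $x$ and $a$, so $t_{2a}=\rho_{2a}\in R$. If $|G|$ is odd, then $2G=G$, and therefore $R=G_r$.

Let $\varphi$ be an isomorphism as in the last assertion. Then $\varphi^{-1}H_r\varphi$ is an abelian regular group of automorphisms of $\operatorname{Cay}(G,S)$, so it equals $G_r$. Evaluating at $0$ gives $\varphi^{-1}t_{\varphi(a)}\varphi=t_a$. That is, $\varphi(x+a)=\varphi(x)+\varphi(a)$. ∎

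## 3. Sufficiency in Theorem B

**Lemma 4.** *Let $A$ be a commutative $\mathbb F_2$-algebra of dimension at most $5$ in which $x^2=0$ for all $x$. If the multiplication is nonzero, then $A$ has a compatible map that is not additive.*

*Proof.* We write products by juxtaposition. Suppose first that $xyz\neq0$ for some $x,y,z$. Then $x,y,z,xy,xz,yz,xyz$ are linearly independent. Indeed, given a nontrivial relation, choose a monomial of least degree in it and multiply the relation by the variables missing from that monomial. This gives $xyz=0$. Since $\dim A\le5$, we conclude that $A^3=0$.

Hence $A^2\subseteq V$, where $V=\{v: vA=0\}$. Multiplication induces a surjective linear map $\Lambda^2(A/V)\to A^2$.

*Case 1: $A^2=\{0,z\}$ has dimension $1$.* Put $g(u)=0$ for $u\in V$ and $g(u)=z$ otherwise. If $u-v\in V$, then $g(u)=g(v)$. Otherwise $(u-v)A=A^2$. So $g$ is compatible. It is not additive, because $\dim A/V\ge2$.

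*Case 2: $\dim A^2\ge2$.* Then $\dim A/V\ge3$, which forces $\dim A/V=3$ and $\dim A^2=2$. The map $\Lambda^2(A/V)\to A^2$ therefore has a nonzero kernel. Every element of the exterior square of a $3$-dimensional space is decomposable. So there is a basis $x,y,w$ of $A$ modulo $V$ with $xy=0$, and then $xw,yw$ is a basis of $A^2$.

Let $B$ be the hyperplane $\langle x,y\rangle+V$. If $u\notin B$, then $ux=wx$ and $uy=wy$, so $uA=A^2$. Put
$$g(u)=\begin{cases}0,&u\in B,\\ uw,&u\notin B.\end{cases}$$
If $u-v\in B$, then $g(u)-g(v)$ is $0$ or $(u-v)w$. Otherwise $g(u)-g(v)\in A^2=(u-v)A$. So $g$ is compatible. But $g(x)=g(w)=0$, while $g(x+w)=xw\ne0$. ∎

**Proposition 5.** *If $G_2\cong C_4$, or $G_2\cong C_2^k$ with $0\le k\le5$, then $G$ is an $\mathrm{NCI}^{(2)}$-group.*

*Proof.* Let $K$ be admissible and let $R\le K$ be regular with $R\cong G$. Write $G=G_2\times O$ with $|O|$ odd. By (1), the ring of $R$ is the direct product of the ring $G_2$ and the ring $O$ with zero multiplication. Hence $(G_2,\circ)\cong(G_2,+)$. We must show that the multiplication on $G_2$ is zero.

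Suppose $G_2=\langle a\rangle\cong C_4$ and the multiplication is nonzero. Then $a^2=2a$ by (1). So $x\circ x=2x+x^2=0$ for all $x\in G_2$, contradicting $(G_2,\circ)\cong C_4$.

Suppose $G_2\cong C_2^k$. Then $x^2=x\circ x=0$ for all $x\in G_2$. A compatible map of $G_2$, composed with the projection $G\to G_2$, is a compatible map of $G$. So it is additive by Lemma 3. By Lemma 4, the multiplication is zero. ∎

## 4. The three exceptional groups

The following construction of a second regular subgroup extends the ones in [8, 10].

**Lemma 6.** *Let $U$ be a subgroup of index $2$ in $G$, and let $h\in U$ have order $2$. Define $\sigma\in\operatorname{Aut}(G)$ by $\sigma(x)=x$ for $x\in U$ and $\sigma(x)=x+h$ for $x\notin U$. Then*
$$R=\{t_u:u\in U\}\cup\{t_a\sigma:a\notin U\}$$
*is an abelian regular group different from $G_r$. If $h\in2U$, then $R\cong G$.*

*Proof.* Let $\chi\colon G\to\mathbb Z/2\mathbb Z$ have kernel $U$. The product $x\cdot y=\chi(x)\chi(y)h$ is nonzero and commutative, and all triple products vanish. By Lemma 1 it defines an abelian regular group, which is $R$.

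Suppose $h=2u$ with $u\in U$, and take $c\notin U$. Then $(t_{c+u}\sigma)^2=t_{2c+2u+h}=t_{2c}$. So the map $v\mapsto t_v$ on $U$ extends to an isomorphism $G\to R$ taking $c$ to $t_{c+u}\sigma$. ∎

**Proposition 7.** *The groups $C_8$, $C_4\times C_2$ and $C_4\times C_4$ are not NDCI.*

*Proof.* Let $S=\{c,c+h\}\cup T$, with $G$, $h$ and $T$ as in the table. The first row is Li's example [5, Example 6.10]. The last three columns give (out-degree, in-degree) in the subdigraph of $\Gamma=\operatorname{Cay}(G,S)$ induced on $S$.

| $G$ | $h$ | $T$ | $c$ and $c+h$ | $2c$ | $b$ |
|---|---|---|---|---|---|
| $\langle c\rangle\cong C_8$ | $4c$ | $\{2c\}$ | $(1,0)$ | $(0,2)$ | |
| $\langle c\rangle\times\langle b\rangle\cong C_4\times C_2$ | $b$ | $\{2c,b\}$ | $(2,2)$ | $(0,2)$ | $(2,0)$ |
| $\langle c\rangle\times\langle b\rangle\cong C_4\times C_4$ | $2b$ | $\{2c,b\}$ | $(1,0)$ | $(0,2)$ | $(0,0)$ |

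In each case $U=\langle T\rangle$ has index $2$ and contains $h$, and the map $\sigma$ of Lemma 6 preserves $S$.

By the table, every $f\in\operatorname{Aut}(\Gamma)$ fixing $0$ fixes $T$ pointwise. Applying this to the automorphism $x\mapsto f(x+y)-f(y)$ gives $f(y+t)=f(y)+t$ for all $y\in G$ and $t\in T$. The same then holds for all $t\in U$. Since $f(c)\in\{c,c+h\}$, we get $f\in\{1,\sigma\}$. So $\Gamma$ is normal.

Let $R\le\operatorname{Aut}(\Gamma)$ be the group from Lemma 6. In the first and third rows $h\in2U$, so $R\cong G$. In the second row $(t_c\sigma)^2=t_{2c+b}$, so $R=\langle t_c\sigma\rangle\times\langle t_b\rangle\cong G$. Hence $\Gamma$ is not CI. ∎

For graphs we need a form of the familiar generalized wreath product obstruction to normality; compare [8, Lemma 3.3].

**Lemma 8.** *Let $K$ be admissible, let $U<G$ be a proper subgroup, and let $h\in G$ have order $2$. If $x+h$ lies in the $K_0$-orbit of $x$ for every $x\notin U$, then $|G:U|=2$.*

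*Proof.* Put $f(x)=x$ on $U$ and $f(x)=x+h$ outside $U$. Then $f(x)-f(y)$ is $x-y$ or $x-y+h$, and the latter occurs only if $x-y\notin U$. By Lemma 2, $x\mapsto f(x)-x$ is a homomorphism. Its image is $\langle h\rangle$ and its kernel is $U$. ∎

**Proposition 9.** *The groups $C_8$, $C_4\times C_2$ and $C_4\times C_4$ are NCI.*

The first two cases are known [9, 10]; we include proofs for completeness.

*Proof.* **The group $C_4\times C_2$.** After taking the complement if necessary, a Cayley graph over this group has valency at most $3$. It is then edgeless, a perfect matching, two disjoint $4$-cycles, two disjoint copies of $K_4$, or the cube. In no case does the order of its automorphism group divide $|\operatorname{Hol}(C_4\times C_2)|=64$. So there is no normal Cayley graph over this group.

For the other two groups, let $K$ be the automorphism group of a normal Cayley graph over $G$. Then $-1\in K_0$. Suppose that $K$ has a regular subgroup $R\cong G$ with $R\ne G_r$, and consider the ring of $R$.

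**The group $G=\langle a\rangle\cong C_8$.** By (1), $a^2=4a$, so $\lambda_a(x)=5x$. For every $x\notin\langle4a\rangle$ we have $x+4a\in\{5x,-x\}$. This contradicts Lemma 8.

**The group $G\cong C_4\times C_4$.** Let $V=G/2G\cong\mathbb F_2^2$, and write $\bar x$ for the image of $x$ in $V$. Doubling gives an isomorphism $V\to2G$, written $v\mapsto2v$. By (1),
$$x\cdot y=2B(\bar x,\bar y)$$
for some nonzero symmetric bilinear map $B\colon V\times V\to V$.

We have $x\circ x=2(\bar x+B(\bar x,\bar x))$. Since $R\cong G$, the four elements of $2G$ are the only solutions of $x\circ x=0$. Hence
$$B(v,v)\ne v\qquad\text{for all }v\ne0. \tag{2}$$

For $M\in\operatorname{End}(V)$ put $\sigma_M(x)=x+2M\bar x$. Then $\sigma_M\sigma_{M'}=\sigma_{M+M'}$, so $W=\{M:\sigma_M\in K_0\}$ is a subspace of $\operatorname{End}(V)$. It contains the identity $I$, since $\sigma_I=-1$. It contains each $B(\bar a,\cdot)$, since $\sigma_{B(\bar a,\cdot)}=\lambda_a$.

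We claim that $W$ contains no $N\neq0$ with $N^2=0$. Such an $N$ has kernel and image equal to $\langle e\rangle$ for some $e\ne0$. So every $v\ne0$ satisfies $Iv=e$ or $Nv=e$. This contradicts Lemma 8 with $U=2G$ and $h=2e$, and the claim follows.

If $M$ has trace $0$, then $M^2=0$ or $(M+I)^2=0$ by the Cayley–Hamilton theorem. By the claim, $0$ and $I$ are the only elements of $W$ of trace $0$. Hence $\dim W\le2$.

By (2), the image of the linear map $V\to W$, $v\mapsto B(v,\cdot)$, does not contain $I$. So this map has a nonzero kernel vector $e$. Take $u\notin\langle e\rangle$. The vector $B(u,u)=B(u+e,u+e)$ is nonzero because $B\ne0$, and it differs from $u$ and $u+e$ by (2). So it equals $e$. Then $N=B(u,\cdot)\in W$ is nonzero with $N^2=0$, contradicting the claim. ∎

## 5. Normal Cayley graphs that are not CI

### 5.1. Adding a direct factor

Cartesian products were used for a similar purpose by Y. Xu [11].

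**Lemma 10.** *Let $H$ be an abelian group of even order $n>8$ that is not NCI. Then $H\times A$ is not NCI for any abelian group $A$.*

*Proof.* By induction we may assume that $A=\langle c\rangle$ is cyclic of order $m\ge2$. Let $\Gamma=\operatorname{Cay}(H,S)$ be a normal non-CI graph. Replacing $\Gamma$ by its complement if necessary, assume $|S|\ge n/2$. Put
$$\Gamma'=\operatorname{Cay}(H\times A,\ S\cup\{\pm c\}),$$
and call the cosets of $H$ *layers*. A vertex has at most two neighbours outside its own layer, and at most one in any other given layer.

Let $X$ be the image of a layer under an automorphism of $\Gamma'$. Then $|X|=n$, and $X$ induces a copy of $\Gamma$. Each layer meeting $X$ contains at least $|S|-1\ge n/2-1$ vertices of $X$. As $3(n/2-1)>n$, the set $X$ meets at most two layers.

Suppose it meets exactly two. Then each of them contains at least $|S|\ge n/2$ vertices of $X$, so equality holds throughout. Hence $\Gamma$ consists of two cliques of size $n/2$ joined by a perfect matching. This graph has an automorphism moving exactly four vertices. But the fixed points of a nonidentity affine map, if there are any, form a coset of a proper subgroup, so such a map moves at least $n/2>4$ vertices. This contradicts the normality of $\Gamma$.

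Thus every $f\in\operatorname{Aut}(\Gamma')$ permutes the layers:
$$f(x+ic)=f_i(x)+\pi(i)c\qquad(x\in H),$$
where $f_i\in\operatorname{Aut}(\Gamma)$ and $\pi$ is a permutation of $\mathbb Z/m\mathbb Z$. The edges between layers force $f_i=f_{i+1}$ and $\pi(i+1)-\pi(i)=\pm1$. So $\pi(i)=\varepsilon i+j$ for a fixed sign $\varepsilon$ and a fixed $j$. Hence $f$ is affine, and $\Gamma'$ is normal.

If $R\ne H_r$ is a regular subgroup of $\operatorname{Aut}(\Gamma)$ isomorphic to $H$, then the subgroup $R\times A_r$ shows that $\Gamma'$ is not CI. ∎

### 5.2. The main construction

Let $(H,T,h)$ be one of the following triples.

- **(I)** $H=\langle a\rangle\cong C_n$ with $4\mid n$ and $n\ge8$; $T=\{\pm a,\pm2a\}$; $h=(n/2)a$.
- **(II)** $H=\langle a\rangle\times\langle b\rangle\cong C_4\times C_4$; $T=\{\pm a,\pm b,\pm(a+b)\}$; $h=2a+2b$.

Put $\Delta=\operatorname{Cay}(H,T)$ and $L=\langle h\rangle$. In both cases $\Delta$ is connected, $h$ has order $2$, $h\in2H$ and $h\notin T$. In case (II), $\Delta$ is the Shrikhande graph.

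**Lemma 11.** *The set $T$ induces a connected subgraph of $\Delta$, and $\Delta$ is normal. If $\alpha\in\operatorname{Aut}(\Delta)$ fixes $0$ and $\alpha(x)\in x+L$ for all $x\in H$, then $\alpha=1$.*

*Proof.* In case (I), $T$ induces the path $-2a,-a,a,2a$. So the edges with difference $\pm a$ are exactly those lying in two triangles. They form an $n$-cycle, and hence the stabilizer of $0$ is $\{\pm1\}$. Since $-a\notin a+L$, the lemma follows in this case.

In case (II), $T$ induces the hexagon
$$a,\ a+b,\ b,\ -a,\ -a-b,\ -b .$$
The group automorphisms $(a,b)\mapsto(a+b,-a)$ and $(a,b)\mapsto(b,a)$ preserve $T$ and induce all symmetries of this hexagon.

Suppose an automorphism of $\Delta$ fixes a vertex $v$ and all its neighbours. For each neighbour $w$ of $v$, it fixes two adjacent vertices of the hexagon around $w$, and so fixes that hexagon pointwise. By connectedness it is the identity. Hence every automorphism fixing $0$ is additive.

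Finally, $a+h$ and $b+h$ are not in $T$. So $\alpha$ fixes $a$ and $b$, and $\alpha=1$. ∎

The set $P$ below is modelled on the circulants of [10].

**Proposition 12.** *Let $G=H\times\langle c\rangle$, where $c$ has order $k$. In case (I) let $k\ge2$ be any power of $2$, and in case (II) let $k\in\{2,4\}$. Put*
$$P=\{\pm c,\ \pm c+h,\ \pm2c\}\setminus\{0\}.$$
*Then $\Gamma=\operatorname{Cay}(G,T\cup P)$ is a normal non-CI graph.*

*Proof.* Let $D=\langle P\rangle=L\times\langle c\rangle$. Then $H\cap D=L$, $P\cap H=\varnothing$ and $T\cap D=\varnothing$.

*Step 1: automorphisms preserve the two kinds of edges.* If $p\in P$ and $t\in T$, then $p-t\notin H\cup D$. So no edge joins $P$ to $T$.

For $k=2$, the set $P$ consists of two nonadjacent vertices. For $k\ge4$ it induces a connected subgraph, because $2c$ is adjacent to $c$ and $c+h$, the vertex $-2c$ is adjacent to $-c$ and $-c+h$, and $c$ is adjacent to $-c$. Here $|P|=5$ if $k=4$, and $|P|=6$ if $k\ge8$.

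Now $|T|=4$ in case (I), while $|T|=6$ and $k\le4$ in case (II). So $T$ is the only component of size $|T|$ in the subgraph induced on the neighbours of $0$. The corresponding statement holds at every vertex. Hence $\operatorname{Aut}(\Gamma)$ preserves both $\operatorname{Cay}(G,T)$ and $\operatorname{Cay}(G,P)$. In particular, it permutes the cosets of $H$ and the cosets of $D$.

*Step 2: $\Gamma$ is normal.* Let $f\in\operatorname{Aut}(\Gamma)$ fix $0$. By Step 1 and the normality of $\Delta$,
$$f(x+ic)=\alpha_i(x)+y_i+\pi(i)c\qquad(x\in H,\ i\in\mathbb Z/k\mathbb Z).$$
Here $\alpha_i\in\operatorname{Aut}(H)$ preserves $T$, $y_i\in H$, $y_0=0$, and $\pi$ is a permutation fixing $0$.

Since $f(D)=D$, we have $y_i\in L$ and $\alpha_0(L)=L$. The vertices $x$ and $x+ic$ lie in the same $D$-coset, so $\alpha_i(x)-\alpha_0(x)\in L$. Applying Lemma 11 to $\alpha_0^{-1}\alpha_i$ gives $\alpha_i=\alpha_0$.

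The map $f$ takes $L+ic$ to $L+\pi(i)c$. Since $\pm2c+h\notin T\cup P$, two cosets $L+ic$ and $L+jc$ are completely joined exactly when $i-j=\pm1$. Hence $\pi(i)=\varepsilon i$ for a fixed sign $\varepsilon$.

If $k\ge4$, the edge $\{ic,(i+2)c\}$ is mapped to an edge with difference $2\varepsilon c+y_{i+2}-y_i$. This forces $y_{i+2}=y_i$. Thus $y_i=iy_1$, which also holds trivially for $k=2$. Therefore
$$f(x+ic)=\alpha_0(x)+i(\varepsilon c+y_1),$$
and $f$ is additive.

*Step 3: $\Gamma$ is not CI.* Apply Lemma 6 with $U=H\times\langle2c\rangle$. The map $\sigma$ preserves $T\cup P$, and $h\in2U$. So $\operatorname{Aut}(\Gamma)$ has a regular subgroup isomorphic to $G$ and different from $G_r$. ∎

### 5.3. Two further groups

**Proposition 13.** *The group $C_4\times C_2\times C_2$ is not NCI.*

*Proof.* Let $G=\langle a\rangle\times\langle b\rangle\times\langle c\rangle$, where $a,b,c$ have orders $4,2,2$. Put $d=2a+b+c$ and
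$$S=\{a,2a,3a,b,c,d\},\qquad\Gamma=\operatorname{Cay}(G,S).$$
Any three of $2a,b,c,d$ form a basis of $U=\langle2a,b,c\rangle\cong C_2^3$. It follows that an edge lies in a triangle exactly when its difference is in $\langle a\rangle$. So $\operatorname{Aut}(\Gamma)$ permutes the cosets of $\langle a\rangle$. It also preserves $\operatorname{Cay}(G,\{b,c,d\})$, which consists of two cubes, on $U$ and on $a+U$.

Let $f\in\operatorname{Aut}(\Gamma)$ fix $0$. Then $f(a)=\pm a$, and
$$f(u)=\alpha(u),\qquad f(a+u)=f(a)+\beta(u)\qquad(u\in U),$$
where $\alpha,\beta\in\operatorname{Aut}(U)$ permute $b,c,d$. As $u$ and $a+u$ lie in the same coset of $\langle a\rangle$, we have $\alpha(u)-\beta(u)\in\langle2a\rangle$. The elements $b,c,d$ are distinct modulo $\langle2a\rangle$, so $\alpha=\beta$. Also
$$\alpha(2a)=\alpha(b+c+d)=2a=2f(a).$$
Hence $f$ is additive, and $\Gamma$ is normal.

Define a commutative ring on $G$ by
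$$a^2=2a,\qquad b^2=b\cdot c=c^2=b+c,\qquad a\cdot b=a\cdot c=0 .$$
All triple products vanish, so $\lambda_{x+y}=\lambda_x\lambda_y$. We have $\lambda_a=-1$, while $\lambda_b=\lambda_c$ fixes $a$ and interchanges $b$ and $c$. These maps preserve $S$. So the regular group $R\ne G_r$ given by Lemma 1 lies in $\operatorname{Aut}(\Gamma)$. Finally,
$$R\cong(\langle a\rangle,\circ)\times(\langle b,c\rangle,\circ)\cong C_2^2\times C_4\cong G .$$
Hence $\Gamma$ is not CI. ∎

The last case is due to Royle [7]. Here is a short proof.

**Proposition 14.** *The group $C_2^6$ is not NCI.*

*Proof.* Let $G=\mathbb F_2^3\times\mathbb F_2^3$ and $Q(x,y)=\sum_{i=1}^3x_iy_i$. Put $\Gamma=\operatorname{Cay}(G,Q^{-1}(1))$.

An automorphism $f$ fixing $0$ satisfies $Q(f(u)+f(v))=Q(u+v)$ for all $u,v$. So it preserves $Q$ and the nondegenerate bilinear form $\beta(u,v)=Q(u+v)+Q(u)+Q(v)$. Then $f(u+v)+f(u)+f(v)$ is orthogonal to every $f(w)$, and is therefore zero. Thus $\Gamma$ is normal.

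Using the cross product, define $(x,y)\cdot(x',y')=(0,x\times x')$. This product is nonzero and commutative, and all squares and triple products vanish. So $(G,\circ)\cong C_2^6$. Each map $\lambda_{(x',y')}$ preserves $Q$, because $x$ is orthogonal to $x\times x'$. By Lemma 1, $\Gamma$ is not CI. ∎

## 6. Proofs of Theorems B and C

**Proposition 15.** *Suppose that $G$ does not satisfy condition 3 of Theorem B and is not isomorphic to $C_8$, $C_4\times C_2$ or $C_4\times C_4$. Then $G$ is not NCI.*

*Proof.* Each of the following groups has even order at least $16$ and is not NCI:

- (a) $C_2^6$, by Proposition 14;
- (b) $C_4\times C_2^2$, $C_4^2\times C_2$ and $C_4^3$, by Proposition 13 and case (II) of Proposition 12;
- (c) $C_n\times C_{2^j}$ with $4\mid n$, $n\ge8$ and $j\ge1$, by case (I) of Proposition 12;
- (d) $C_n$ with $8\mid n$ and $n\ge16$, by [10, Theorem 1.1].

By Lemma 10, it suffices to find one of them as a direct factor of $G$.

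If $G_2$ is elementary abelian, then its rank is at least $6$, and (a) applies. Otherwise the exponent $n$ of $G$ is divisible by $4$.

If $n=4$, then $G\cong C_4^i\times C_2^j$ with $i\ge1$. The hypotheses give $i+j\ge3$, so (b) applies.

If $n\ge8$, write $G\cong C_n\times A$. If $|A|$ is even, then (c) applies. If $|A|$ is odd, then $G_2$ is cyclic, and $8\mid n$ because $G_2\not\cong C_4$. The value $n=8$ would force $A=0$ and $G\cong C_8$. So $n\ge16$, and (d) applies. ∎

**Proof of Theorem B.** Proposition 5 gives $3\Rightarrow1$, and Babai's criterion gives $1\Rightarrow2$. If condition 3 fails, then $G$ is not NDCI by Propositions 7 and 15. So $2\Rightarrow3$. ∎

**Proof of Theorem C.** The listed groups are NCI by Theorem B and Proposition 9. No other abelian group is NCI, by Proposition 15. ∎
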